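\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\dram}{\delta_{\rm ram}}
\newcommand{\dsp}{\delta_{\rm sp}}

\title{On Shimura subvarieties in the Prym loci\\ of ramified double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In analogy with the Coleman--Oort conjecture, Frediani and Grosselli have predicted that Prym loci of large dimension do not generically contain totally geodesic subvarieties of positive dimension. We prove this for double covers of curves of any fixed genus $g\ge1$: it suffices to have at least $16g+14$ branch points. Consequently, for each such genus and number of branch points, only finitely many covers have a Prym variety with complex multiplication. We also exclude totally geodesic germs of dimension at least two as soon as there are $4g+10$ branch points.
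\end{abstract}

\section{Introduction}

Let $g\ge1$ and let $r>0$ be even. Denote by $\mathcal R_{g,r}$ the moduli space of double covers $\pi:C\to X$ of smooth complex projective curves, where $X$ has genus $g$ and $\pi$ has $r$ branch points. The Prym variety $P=\ker\big(\mathrm{Nm}:J(C)\to J(X)\big)$ has dimension
$$p=g-1+\frac r2,$$
and it inherits from $J(C)$ a polarization of type $(1,\dots,1,2,\dots,2)$, with $2$ repeated $g$ times. Let $\cA$ be the moduli space of polarized abelian varieties of this type. The image $\cP_{g,r}$ of the \emph{Prym map} $\mathcal R_{g,r}\to\cA$ is the \emph{Prym locus}. We say that an irreducible closed subvariety $Z\subseteq\cA$ is \emph{generically contained} in the Prym locus if a dense open subset of $Z$ lies in $\cP_{g,r}$.

The subvariety $Z$ is \emph{totally geodesic} if it is the image of a connected totally geodesic complex submanifold of the Siegel space. The \emph{Shimura subvarieties} are the totally geodesic subvarieties containing a CM point \cite{Mo}. The Coleman--Oort conjecture asserts that the Torelli locus of curves of large genus does not generically contain a Shimura subvariety of positive dimension; see \cite{MO} for a survey. Colombo, Frediani, Ghigi and Penegini \cite{CFGP} raised the same question for Prym loci with $r=0,2$. Frediani and Grosselli \cite[\S1]{FG} extended it to all $r$, and expressed the expectation that no totally geodesic subvarieties occur when $p$ is large. For a fixed base genus, their expectation reads as follows.

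\begin{conjecture}\label{conj}
Fix $g$. For large $r$, no totally geodesic subvariety of positive dimension is generically contained in $\cP_{g,r}$.
\end{conjecture}

In \cite{LZ}, Lu and Zuo excluded Shimura curves of hyperelliptic Jacobians of genus at least $8$, which corresponds to base genus $0$ and $r\ge18$. In \cite{CFGP,FG,FGM}, many Shimura subvarieties of Prym loci of small dimension were constructed from Galois covers of $\PP^1$. In \cite{CF1,CF2}, Colombo and Frediani used the second fundamental form of the Prym map to bound the dimension of a totally geodesic germ in terms of $g$ and $r$; these bounds do not exclude curves. Non-existence results for families of abelian covers of $\PP^1$ are due to Mohajer \cite{Moh1,Moh2} and Frediani \cite{Fr}. Results on the Torelli locus, for which see also the recent preprint \cite{CO}, do not apply directly, because the hypothesis on $P$ says nothing about the complementary factor $J(X)$ of $J(C)$.

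Our first result proves Conjecture \ref{conj} for every $g\ge1$, with a linear bound.

\begin{theorem}\label{main}
For $r\ge16g+14$, no totally geodesic subvariety of positive dimension is generically contained in $\cP_{g,r}$. In particular, no Shimura subvariety of positive dimension is generically contained in $\cP_{g,r}$.
\end{theorem}

No assumption is made on the type of the subvariety, on its Higgs field, or on the way the covers degenerate. We obtain the analogue of Coleman's finiteness conjecture.

\begin{corollary}\label{cor}
Fix $g\ge1$ and $r\ge16g+14$. Only finitely many covers in $\mathcal R_{g,r}$ have a Prym variety with complex multiplication, and only finitely many have their Prym variety in a given Hecke orbit.
\end{corollary}

Our second result is local and needs fewer branch points.

\begin{theorem}\label{main2}
For $r\ge4g+10$, every germ of a totally geodesic complex submanifold of the Siegel space which maps into $\cP_{g,r}$ has dimension at most one.
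\end{theorem}

We do not claim that these bounds are optimal, and our arguments give no non-existence statement when $r$ is fixed and $g$ grows.

Both theorems rest on the following bound for the flat part. It does not involve $r$.

\begin{theorem}\label{flat}
Consider a holomorphic family of covers in $\mathcal R_{g,r}$ over a disc, and let $\theta$ be the Higgs field of the family of Prym varieties. Suppose that $\theta$ vanishes nowhere, and that its kernel is the same subspace $W$ of the first cohomology of the Prym variety at every point of the disc. Then $\dim W\le g+1$. Equivalently, $\operatorname{rank}\theta\ge r/2-2$.
\end{theorem}

To exclude curves we need two global inequalities as well. Let $B$ be a smooth projective curve and $\Delta\subset B$ a finite set. Put $U=B\setminus\Delta$, and assume that $\chi:=\deg\Omega^1_B(\log\Delta)$ is positive. By a \emph{Prym-smooth family} over $U$ we mean a double cover $C\to X$ of type $(g,r)$ over the field $\CC(B)$, whose branch points are rational and whose Prym variety has good reduction on $U$. The curves themselves may degenerate over $U$, and they need not be semi-stable there.

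Let $\omega$ and $R$ be the relative dualizing sheaf and the branch divisor on the stable $r$-pointed model of $X$. Let $\lambda^-$ be the degree of the Hodge bundle of the Prym varieties. In Section \ref{prelim} we define two weighted counts of nodes: $\dram$ counts those at which the cover is ramified, and $\dsp$ those which cut off a subcurve over which the cover splits.

\begin{theorem}\label{lower}
For a Prym-smooth family with $r\ge16g$,
$$\Big(\omega+\frac34R\Big)^2\ \ge\ \frac72\,\lambda^-+\frac34\,\dram+6\,\dsp .$$
\end{theorem}

\begin{theorem}\label{upper}
For a Prym-smooth family with $r\ge6$,
$$\Big(\omega+\frac34R\Big)^2\ \le\ \Big(2g-2+\frac34r\Big)\chi+\frac34\,\dram+6\,\dsp .$$
\end{theorem}

Here is how these results fit together. A totally geodesic curve in the Prym locus carries a Prym-smooth family satisfying the Arakelov equality $\lambda^-=a\chi/2$, where $a$ is the rank of the Higgs field. The boundary terms in Theorems \ref{lower} and \ref{upper} cancel, leaving $7a\le8g-8+3r$. Since $a\ge r/2-2$ by Theorem \ref{flat}, we find $r\le16g+12$.

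The comparison of a lower bound with a Miyaoka--Yau upper bound along a curve satisfying the Arakelov equality is a technique of Lu and Zuo \cite{LZ}, who apply it to the relative canonical class of a family of curves. They also control the flat part of a hyperelliptic family by lifting it to one-forms on the total space. For $g\ge1$ there is an additional difficulty: $X$ can acquire non-separating nodes while the Prym variety stays compact. We compensate for these nodes by giving the branch divisor the weight $3/4$, and by applying Logan's divisor \cite{Lo} to disjoint sets of $g$ branch points. The upper bound comes from Langer's orbifold Miyaoka--Yau inequality \cite{La}. The existence of the family over the geodesic curve itself, with no ramified base change, relies on the work of Naranjo and Ortega \cite{NO}.

Section \ref{prelim} collects the facts we need on geodesic discs, on the Prym map and on singular fibres. Theorems \ref{lower} and \ref{upper} are proved in Section \ref{bounds}, and Theorem \ref{flat} in Section \ref{secflat}. The main results are deduced in Section \ref{concl}. Section \ref{secex} shows that Theorem \ref{flat} is sharp.

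\section{Preliminaries}\label{prelim}

We write $\iota$ for the involution of a double cover $\pi:C\to X$, and use the superscript $-$ for $\iota$-anti-invariant parts. We have $\pi_*\cO_C=\cO_X\oplus\eta^{-1}$, where $\eta^{2}$ is the line bundle of the branch divisor, and
$$H^0(C,K_C)^-=H^0(X,K_X\otimes\eta).$$
For standard facts on stable pointed curves and admissible covers we refer to \cite{ACG}.

\subsection{Totally geodesic germs}

Realize the Siegel space as the domain of complex symmetric $p\times p$ matrices $\tau$ with $1-\tau\bar\tau>0$. The Hodge filtration at $\tau$ is the graph of $\tau$ in the fixed space $\CC^p\oplus\CC^p$. A totally geodesic complex germ through $0$ is an open subset of a linear subspace $\mathfrak m$ which is closed under the triple product $A_1\bar A_2A_3+A_3\bar A_2A_1$ (see \cite{Sa}). Along any line $t\mapsto tA$, the Higgs field is given by $A$. Its kernel is therefore the constant subspace $\ker A\oplus0$.

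\begin{lemma}\label{rank}
Let $A\in\mathfrak m$ be a non-zero matrix of minimal rank $a$. Up to a scalar and a unitary change of coordinates, $A=\operatorname{diag}(I_a,0)$. If $\dim\mathfrak m\ge2$, then $3a\le2p$.
\end{lemma}

\begin{proof}
By the Takagi factorization we may assume that $A=\operatorname{diag}(s_1,\dots,s_a,0,\dots,0)$ with $s_i>0$. The matrix $A^3-s_1^2A\in\mathfrak m$ has rank less than $a$, so it vanishes. This proves the first assertion.

Now let $A=\operatorname{diag}(I_a,0)$. The operator $M\mapsto AM+MA$ preserves $\mathfrak m$. Its eigenspaces on symmetric matrices are the upper left block, the off-diagonal blocks and the lower right block. If $\dim\mathfrak m\ge2$, choose an eigenvector $M\in\mathfrak m$ not proportional to $A$. It cannot lie in the upper left block, for then some $M-cA$ would be non-zero of rank less than $a$. Hence $a\le\operatorname{rank}M\le2(p-a)$.
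\end{proof}

Let $Z\subset\cA$ be a totally geodesic curve. Let $U$ be the normalization of a component of its preimage in the moduli space with full level $4$ structure, and let $B=U\cup\Delta$ be the smooth compactification. Then $U$ carries a polarized abelian scheme with unipotent monodromy around $\Delta$. It is uniformized by a disc $\{tA:|t|<1\}$ with $A=\operatorname{diag}(I_a,0)$, so $\chi>0$. Since $\det(1-|t|^2A\bar A)=(1-|t|^2)^a$, the first Chern form of the Hodge bundle is $a/2$ times that of the Poincar\'e metric on $\Omega^1_U$. Integration gives the Arakelov equality (cf.\ \cite{MVZ})
\begin{equation}\label{arakelov}
\lambda^-=\frac a2\,\chi .
\end{equation}

\subsection{Descent of the covers}

For $r\ge6$ the Prym map is injective, by Ikeda \cite{Ik} for $g=1$ and by Naranjo and Ortega \cite{NO} in general. We need a form of this theorem which keeps track of automorphisms.

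Put $k=r/2-2$ and $\hat P=J(C)/\pi^*J(X)$. The natural map $P\to\hat P$ is the polarization isogeny. Let $u:C\to\hat P$ be induced by an Abel--Jacobi map, and let $W_k=u(C)+\dots+u(C)$ be the sum of $k$ copies of its image. We use the following consequence of \cite[Proposition 3.1]{NO}: \emph{for $r\ge6$, the base locus of a line bundle representing the polarization of $P$ maps onto a translate of $W_k$.}

\begin{proposition}\label{torelli}
For $r\ge6$, every isomorphism $P\to P'$ between the polarized Prym varieties of two covers in $\mathcal R_{g,r}$ is induced by a unique isomorphism $(C,\iota)\to(C',\iota')$.
\end{proposition}

\begin{proof}
The line bundle $K_X\otimes\eta$ has degree $2g+k$. It embeds $X$ in $\PP^{p-1}$, and any $k+1$ distinct points of $X$ are linearly independent. The Gauss map of $u$ is the composition $C\to X\subset\PP^{p-1}$. As $u(x)+u(\iota x)$ is constant, it follows that $u$ is birational onto its image. Moreover $C^{(k)}\to W_k$ is generically finite, and the projectivized tangent space of $W_k$ at the image of a general divisor $\mathfrak d$ is the span of $\pi(\mathfrak d)$.

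The given isomorphism induces an isomorphism $\hat P\to\hat P'$. Composing with a translation, we get a map $\gamma$ with $\gamma(W_k)=W_k'$. Fix a general effective divisor $\mathfrak d_0$ of degree $k-1$ on $C$. For $x$ near a general point of $C$, write
$$\gamma\big(u(\mathfrak d_0+x)\big)=u'(\mathfrak d'_x),\qquad \pi'(\mathfrak d'_x)=E+N_x ,$$
where $\mathfrak d'_x$ depends holomorphically on $x$, the divisor $E$ is fixed, and all the points of $N_x$ move. Let $\nu=\deg N_x\ge1$. For general $x,y$, the reduced divisor $T=E+N_x+N_y$ spans a $k$-plane, since $\pi(\mathfrak d_0+x+y)$ does. By Riemann--Roch, the line bundle $\cO(T)\otimes\eta'^{-1}$, of degree $\nu-2$, has $\nu-1$ independent sections. As $g\ge1$, either $\nu=1$, or $\nu=2$ and $\cO(T)\cong\eta'$. In the second case, letting $y$ tend to $x$ gives $\cO(E+2N_x)\cong\eta'$. This is impossible, because $E+N_x$ is a general divisor of degree $k$.

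Thus $\nu=1$, and $\gamma$ maps $u(C)$ onto a translate of $u'(C')$. The resulting isomorphism $C\to C'$ respects the Gauss maps, hence the involutions, and it induces the given isomorphism. Finally, an automorphism of $(C,\iota)$ acting trivially on $P$ acts trivially on $X\subset\PP^{p-1}$. It cannot be $\iota$, which acts on $P$ as $-1$, so it is the identity.
\end{proof}

\begin{corollary}\label{descent}
Let $r\ge6$, and let $Z$ be a totally geodesic curve generically contained in $\cP_{g,r}$. Then the abelian scheme over the curve $U$ defined above is the family of Prym varieties of a Prym-smooth family over $U$.
\end{corollary}

\begin{proof}
Let $K=\CC(B)$. Over $\overline K$, the generic fibre is the Prym variety of a pair $(C,\iota)$. Proposition \ref{torelli} holds over $\overline K$, which is abstractly isomorphic to $\CC$. It transfers the Galois descent datum of the abelian variety to $(C,\iota)$. Hence $(C,\iota)$ has a model over $K$ with the prescribed Prym variety.

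It remains to show that the ramification points $x_1,\dots,x_r$ are rational. A lift of $\iota$ to an involution of a line bundle is unique up to sign. Therefore, if $\cO_C(\sum m_ix_i)$ is pulled back from $X$, all the $m_i$ have the same parity. Suppose that an element of the Galois group induces the permutation $\tau$. The points $u(x_i)-u(x_j)$ lie in $\hat P[2]$, so they are rational by our choice of level. Hence the class of $x_{\tau i}-x_i-x_{\tau j}+x_j$ is a pull-back. As $r>4$, all its coefficients are even. If $\tau i\ne i$, this fails for $j\notin\{i,\tau i\}$. So $\tau$ is the identity.
\end{proof}

\subsection{Invariants and singular fibres}

Fix a Prym-smooth family over $U$ with $r\ge6$. Choose a Galois cover $B'\to B$, with group $G$, over which it extends to a family of admissible double covers
$$\cC'\longrightarrow\cX'\longrightarrow B'.$$
Here $\cX'$ is a stable $r$-pointed curve with disjoint sections $R_1,\dots,R_r$. We put $R=\sum R_i$ and $\omega=\omega_{\cX'/B'}$. The group $G$ acts on $\cC'$ and $\cX'$. \emph{All degrees and intersection numbers computed over $B'$ are divided by $|G|$.}

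For $b\in B$, choose a point of $B'$ above it, with ramification index $n_b$ and local parameter $s$. Denote the fibre at that point by $C_b\to X_b$. A node $e$ of $X_b$ with local equation $xy=s^m$ has \emph{thickness} $\delta_e=m/n_b$. Either $e$ is \emph{ramified}, with a single node of thickness $\delta_e/2$ above it, or there are two nodes of thickness $\delta_e$ above it. Let $\delta$ be the sum of the thicknesses of all nodes of all the $X_b$, and let $\dram$ be the sum over the ramified ones.

Let $\lambda$ be the degree of the Hodge bundle of $\cX'$. Put $\psi_i=\omega\cdot R_i=-R_i^2$ and $\psi=\sum\psi_i$. The dualizing sheaf of $\cC'$ is the pull-back of $\omega+\frac12R$. Noether's formula for the two families reads
$$12\lambda=\omega^2+\delta,\qquad 12(\lambda+\lambda^-)=2\omega^2+\frac32\psi+2\delta-\frac32\dram .$$
Therefore
\begin{equation}\label{noether}
\lambda^-=\lambda+\frac18(\psi-\dram),\qquad \Big(\omega+\frac34R\Big)^2=12\lambda-\delta+\frac{15}{16}\psi .
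\end{equation}

We now describe the fibres over $U$. A component of $X_b$ is \emph{split} if its preimage consists of two components exchanged by $\iota$. The union of the other components is the \emph{core}. It contains all marked points and both branches of every ramified node.

\begin{lemma}\label{core}
For $b\in U$, the core of $X_b$ is connected and all its nodes are ramified. The rest of $X_b$ is a disjoint union of trees of smooth split components. Each tree has positive genus and meets the core in a single node.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the dual graph of $C_b$. Since $\Gamma$ is connected and the Prym variety has good reduction, $H_0(\Gamma,\mathbb Q)^-=H_1(\Gamma,\mathbb Q)^-=0$. So the number of unramified nodes equals the number of split components. In the dual graph of $X_b$, identify all the vertices of the core and delete the ramified edges. The resulting graph is connected and has one more vertex than it has edges, so it is a tree. This gives everything except the assertion on the genus, which follows from stability because the split components carry no marked points.
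\end{proof}

We call these trees the \emph{split trees}, and the nodes joining them to the core the \emph{root nodes}. Both terms are used only for $b\in U$. If $h_e$ is the genus of the split tree attached at the root node $e$, we set
$$\dsp=\sum_{e\ \rm root}h_e\delta_e .$$

A component of the core is \emph{exceptional} if its normalization is rational and the induced double cover has exactly two branch points. The other components of the core are \emph{main}. By stability, every exceptional component carries a root node. Since the core is connected and $r>2$, main components exist, and the exceptional components form disjoint chains of smooth rational curves. Each of the two ends of such a chain is a marked point or a node on a main component.

\begin{lemma}\label{thick}
Let $b\in U$, and let $\sigma$ generate the inertia group acting on $C_b$. Then $\sigma$ is the identity over every main component. Moreover:
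\begin{enumerate}
\item $\delta_e\ge2$ if both branches of $e$ lie on main components;
\item $\delta_e\ge1$ if $e$ joins a main component to an exceptional one;
\item $\delta_e\ge1/2$ if $e$ is a root node.
\end{enumerate}
\end{lemma}

\begin{proof}
The automorphism $\sigma$ commutes with $\iota$ and fixes the marked points. It acts trivially on $H^1(C_b,\mathbb Q)^-$, because the Prym variety has good reduction over $B$ at $b$.

Let $C_j\to X_j$ be the normalized cover over a component of the core, and let $\eta_j$ be the associated line bundle. Suppose that $\sigma$ fixes a ramification point $x\in C_j$, with image $\bar x$. By Riemann--Roch, all sections of $K_{X_j}\otimes\eta_j$ vanish at $\bar x$ only if $\eta_j\cong\cO(\bar x)$. In that case the branch divisor is $\bar x+\bar x'\sim2\bar x$, so the component is exceptional. Hence, over a main component, some anti-invariant holomorphic form is non-zero at $x$. As $\sigma$ fixes this form, its derivative at $x$ is $1$, and so it is the identity on $C_j$. Over an exceptional component, $\sigma$ must fix the only other ramification point.

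In both cases $\sigma$ fixes all the ramification points of $C_j$, and hence both branches of every ramified node on $C_j$. Starting at a marked point and using the connectedness of the core, we conclude that this holds for every component of the core. The first assertion follows.

The preimage of a split tree consists of two copies of it, and contributes a non-zero summand to $H^1(C_b,\mathbb Q)^-$. So $\sigma$ preserves this preimage, and $\sigma^2$ preserves each copy and acts trivially on its first cohomology. The leaves other than the root have positive genus, so $\sigma^2$ fixes all nodes of the copy. It is then the identity on each component of the copy. Over an exceptional component, $\sigma^2$ fixes the two ramification points and the points above a root node, so it is the identity there too. Thus $\sigma^2$ acts trivially on $C_b$.

Finally, suppose that $\sigma^l$ acts trivially on both branches of a node $vw=s^c$ of $\cC'$. Then it acts trivially on the leading term of $s^c$, so $n_b$ divides $lc$, and the node has thickness at least $1/l$. We take $l=1$ in case (1) and $l=2$ in cases (2) and (3). In the first two cases the node $e$ is ramified, which doubles the thickness.
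\end{proof}

\section{Bounds of $(\omega+\frac34R)^2$ for Prym-smooth families}\label{bounds}

\subsection{Lower bound}

Let $I\subset\{1,\dots,r\}$ be a set of $g$ marked points which impose independent conditions on the holomorphic one-forms of the generic fibre $X$. For a separating node $e$, choose one side, and let $g_e$ be its arithmetic genus and $j_e$ the number of points of $I$ on it. The number $|j_e-g_e|$ does not depend on the side. We have
\begin{equation}\label{logan}
\sum_{i\in I}\psi_i\ \ge\ \lambda+\sum_{e\ \rm separating}\binom{|j_e-g_e|+1}{2}\delta_e .
\end{equation}
Indeed, let $g\ge2$. By Logan \cite{Lo} (see also \cite{Mu}), the closure in $\overline{\mathcal M}_{g,g}$ of the divisor $h^0(x_1+\dots+x_g)\ge2$ has class
$$-\lambda+\sum_i\psi_i-\sum_{h,J}\binom{\big||J|-h\big|+1}{2}\delta_{h:J}.$$
Our generic fibre is not in this divisor. Pulling the class back to $\overline{\mathcal M}_{g,r}$ and taking its degree on the family gives \eqref{logan}. For $g=1$, \eqref{logan} is an equality, namely the pull-back of the relation $\psi_1=\lambda$ on $\overline{\mathcal M}_{1,1}$.

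\begin{proof}[Proof of Theorem \ref{lower}]
Divide the nodes of all the fibres into three classes. The first consists of the root nodes. The second consists of the \emph{tail nodes}: separating nodes, other than root nodes, with one side of arithmetic genus zero. That side carries $k_e\ge2$ marked points, and $e$ is ramified exactly when $k_e$ is odd. Let $\delta'$ be the total thickness of the remaining nodes. These survive when we forget the marked points (all but one if $g=1$) and stabilize. By Noether's formula and the nefness of the relative dualizing sheaf,
\begin{equation}\label{twelve}
0\le\delta'\le12\lambda .
\end{equation}

Any $2g-1$ distinct points of $X$ contain $g$ points which impose independent conditions on one-forms. Since $r\ge16g$, we can choose successively $15$ disjoint sets $I$ as above. Apply \eqref{logan} to each of them, using $\binom{m+1}2\ge m$. For every other marked point, the nefness of $\psi_1$ on $\overline{\mathcal M}_{g,1}$ shows that $\psi_i$ is at least the total thickness of the tail nodes having this point on their genus zero side. Summing, we obtain
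\begin{equation}\label{psi}
\psi\ \ge\ 15\lambda+15\,\dsp+\sum_{e\ \rm tail}k_e\delta_e .
\end{equation}
By \eqref{noether} and \eqref{psi},
\begin{align*}
\Big(\omega+\frac34R\Big)^2-\frac72\lambda^--\frac34\dram
&=\frac{17}2\lambda+\frac12\psi-\delta-\frac5{16}\dram\\
&\ge16\lambda+\frac{15}2\dsp+\sum_{e\ \rm tail}\frac{k_e}2\delta_e-\delta-\frac5{16}\dram .
\end{align*}
Consider the coefficient of $\delta_e$ in the last expression. For an unramified tail node it is $k_e/2-1\ge0$. For a ramified tail node it is $k_e/2-21/16>0$, since $k_e\ge3$. For a root node, which is unramified, it is $\frac{15}2h_e-1\ge6h_e$. What is left is at least $16\lambda-\frac{21}{16}\delta'$, and this is non-negative by \eqref{twelve}. The whole expression is thus at least $6\,\dsp$.
\end{proof}

\subsection{Upper bound}

We use the following form of the Miyaoka--Yau inequality.

\begin{theorem}[Langer {\cite[Theorem 0.1]{La}}]\label{langer}
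Let $S$ be a normal projective surface and $D$ a $\mathbb Q$-divisor with coefficients in $[0,1]$. If $(S,D)$ is log canonical and a multiple of $K_S+D$ is effective, then $(K_S+D)^2\le3\,e_{\rm orb}(S,D)$.
\end{theorem}

For the pair below, $e_{\rm orb}$ is the topological Euler characteristic computed with the following weights. A point on a component of coefficient $1$ has weight $0$. A smooth point of $S$ and of $\operatorname{Supp}D$ on a component of coefficient $3/4$ has weight $1/4$. A point outside $D$ at which $S$ has the local equation $xy=t^m$ has weight $1/m$; this includes the smooth points, for which $m=1$.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $S=\cX'/G$, and let $f:S\to B$ be the induced fibration. The surface $S$ is normal with quotient singularities. We keep the notation $R$ for the sum of the marked sections on $S$. Let $L$ be the $\mathbb Q$-divisor class on $S$ which pulls back to $\omega+\frac34R$. Its degree on a fibre is $d=2g-2+\frac34r$.

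For $b\in U$, let $M_b\subset S$ be the image of the union of the main components of $X_b$. By Lemma \ref{thick}, the inertia group acts trivially on this union. So $f$ is smooth at the images of the smooth points of $X_b$ on main components, and $S$ has the local equation $xy=t^{\delta_e}$ at a node with two main branches. Write
$$f^*b=M_b+V_b,\qquad V=\sum_{b\in U}V_b,\qquad D=\frac34R+(f^*\Delta)_{\rm red}+V_{\rm red}.$$

Let $\Sigma\subset B$ be a finite set containing $\Delta$, the branch points of $B'\to B$, and all $b$ with $X_b$ singular. The log canonical divisor of the pair $\big(S,\frac34R+(f^*\Sigma)_{\rm red}\big)$ pulls back to that of the corresponding pair on $\cX'$, which is log canonical. So the pair on $S$ is log canonical, with log canonical class $L+f^*(K_B+\Sigma)$. Removing the $M_b$ for $b\in\Sigma\cap U$, we see that $(S,D)$ is log canonical and
\begin{equation}\label{KD}
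K_S+D=L+f^*(K_B+\Delta)+V .
\end{equation}
The class $\omega+\frac12R$ has non-negative degree on every component of a fibre. Thus $\cC'\to B'$ is semi-stable, and $\omega+\frac12R$ is nef by Arakelov's theorem. Since $\chi>0$, the class $L-\frac14R+f^*(K_B+\Delta)$ is nef and big. Hence $K_S+D$ is big, and Theorem \ref{langer} applies.

Let $N_2$ and $N_1$ be the sets of nodes over $U$ with two main branches and with exactly one main branch, respectively. The fibres over $\Delta$ contribute nothing to $e_{\rm orb}(S,D)$. The weighted Euler characteristic of the fibre over $b\in U$ is
$$-L\cdot M_b+\sum_{e\in N_2\cap X_b}\frac1{\delta_e}=-d+L\cdot V_b+\sum_{e\in N_2\cap X_b}\frac1{\delta_e}.$$
As $U$ has Euler characteristic $-\chi$,
$$e_{\rm orb}(S,D)=d\chi+L\cdot V+\sum_{e\in N_2}\frac1{\delta_e}.$$
On $\cX'$, the two branches at a node $xy=s^m$ have local intersection number $1/m$, and the pull-back of $f^*b$ has multiplicity $n_b$. It follows that
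$$V^2=-\sum_bM_b\cdot V_b=-\sum_{e\in N_1}\frac1{\delta_e}.$$
By \eqref{KD}, $(K_S+D)^2=L^2+2d\chi+2L\cdot V+V^2$. Theorem \ref{langer} now gives
\begin{equation}\label{my}
L^2\ \le\ d\chi+\sum_{e\in N_2}\frac3{\delta_e}+L\cdot V+\sum_{e\in N_1}\frac1{\delta_e}.
\end{equation}

A node $e\in N_2$ is ramified and has $\delta_e\ge2$, so $3/\delta_e\le\frac34\delta_e$. The last two terms of \eqref{my} are a sum over the connected components $Y$ of the union of the non-main components of the $X_b$. Each $Y$ contributes the degree of $\omega+\frac34R$ on $Y$, plus $1/\delta_e$ for each node $e\in N_1$ on $Y$. Let $h\ge1$ be the arithmetic genus of $Y$. There are two cases.

If $Y$ is a split tree attached to a main component, its contribution is at most $(2h-1)+2\le3h$, by Lemma \ref{thick}(3).

Otherwise $Y$ is a chain of exceptional components together with the split trees attached to it. The chain has two ends, so the degree of $\omega+\frac34R$ on $Y$ is at most $2h$. At most two nodes of $N_1$ lie on $Y$. They are ramified, and $1/\delta_e\le\frac34\delta_e+\frac14$ by Lemma \ref{thick}(2). So the contribution of $Y$ is at most $3h+\frac34\sum_{e\in N_1\cap Y}\delta_e$.

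In both cases $h$ is the sum of the $h_e$ over the root nodes on $Y$. By Lemma \ref{thick}(3), $3h$ is at most the sum of $6h_e\delta_e$ over the same nodes. No node has been counted twice, so \eqref{my} yields $L^2\le d\chi+\frac34\dram+6\,\dsp$.
\end{proof}

\section{Flat part of a family of Prym varieties}\label{secflat}

In this section we prove Theorem \ref{flat}. Clifford's theorem confines a large kernel to a line subbundle of the cotangent bundle of the total space. The argument of Castelnuovo and de Franchis then makes the family trivial.

\begin{proof}[Proof of Theorem \ref{flat}]
Let $\cC\to\cX\to T$ be the family, and suppose that $w=\dim W\ge g+2$. We have an exact sequence
$$H^0(\cC,\Omega^1_{\cC,\rm closed})\longrightarrow H^1(\cC,\CC)\longrightarrow H^1(\cC,\cO_\cC).$$
Since $T$ is a disc, the middle term is the cohomology of any fibre, and an element of the last term vanishes if it vanishes on every fibre. The classes in $W$ are of type $(1,0)$ on every fibre. So a basis of $W$ is represented by closed holomorphic one-forms $\alpha_1,\dots,\alpha_w$ on $\cC$, which we may take to be anti-invariant.

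For $t\in T$, let $E_t=\big(\pi_*(\Omega^1_\cC|_{C_t})\big)^-$. The cotangent sequence gives an extension
$$0\longrightarrow\eta_t^{-1}\longrightarrow E_t\longrightarrow K_{X_t}\otimes\eta_t\longrightarrow0,$$
whose connecting homomorphism is the Higgs field at $t$. Since $H^0(\eta_t^{-1})=0$, the $\alpha_i$ restrict to a basis of $H^0(E_t)$. Note that $\det E_t=K_{X_t}$.

Let $N\subset E_t$ be the line subbundle obtained by saturating a non-zero section. The quotient is $K_{X_t}\otimes N^{-1}$. If the quotient had a non-zero section, Clifford's theorem would give
$$w\le h^0(N)+h^0(K_{X_t}\otimes N^{-1})\le g+1 .$$
Hence $H^0(E_t)=H^0(N)$ and $h^1(N)=0$. Then $\deg N=w+g-1\ge2g+1$, so $N$ is very ample.

This holds for every $t$. Consequently $\alpha_i=h_i\alpha_1$ for meromorphic functions $h_i$ on $\cX$. After replacing $T$ by a smaller disc avoiding the images of the indeterminacy points, we obtain a holomorphic map
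$$h=(h_1:\dots:h_w):\cX\longrightarrow\PP^{w-1}$$
which embeds every fibre. The forms $\alpha_i$ are closed, so $dh_i\wedge\alpha_1=0$, and $h$ has rank one. Thus $\ker dh$ defines a foliation transverse to the fibres. It identifies $\cX$ with $Y\times T$, where $Y$ is the common image of the fibres.

Away from the ramification we can locally write $\alpha_1=\varphi(y,t)\,dy$, and $\varphi$ is independent of $t$ because $\alpha_1$ is closed. So $\alpha_1^2$ is the pull-back of a fixed meromorphic quadratic differential on $Y$. As $\alpha_1$ is anti-invariant, the branch points of $C_t\to Y$ are exactly the points where this differential has odd order. Hence they do not move, and the family of covers is constant. This contradicts $\theta\ne0$.
\end{proof}

\section{Conclusions}\label{concl}

\subsection{Proof of Theorem \ref{main2}}

Let $\mathfrak Z$ be a totally geodesic germ of dimension at least two which maps into $\cP_{g,r}$. The covers with a marking form a second countable complex manifold, and $\mathfrak Z$ lies in the image of its period map. By Sard's theorem, some non-empty open subset of $\mathfrak Z$ lifts holomorphically to that manifold, and so carries a family of covers. Move a point of this open subset to the origin.

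By Lemma \ref{rank}, $\mathfrak Z$ contains a small disc $t\mapsto tA$ with $0<\operatorname{rank}A\le2p/3$. Along this disc the Higgs field has a constant kernel of dimension at least $p/3$. Theorem \ref{flat} gives $p\le3(g+1)$, that is, $r\le4g+8$. \qed

\subsection{Proof of Theorem \ref{main}}

Let $r\ge16g+14$, and let $Z$ be a totally geodesic subvariety of positive dimension generically contained in $\cP_{g,r}$. By Theorem \ref{main2}, $Z$ is a curve. Corollary \ref{descent} provides a Prym-smooth family over $U$ satisfying \eqref{arakelov}. By Theorems \ref{lower} and \ref{upper},
$$\frac74\,a\,\chi=\frac72\,\lambda^-\le\Big(2g-2+\frac34r\Big)\chi .$$
On a small disc around a general point of $U$, the Higgs field has rank $a$ and constant kernel. So $a\ge r/2-2$ by Theorem \ref{flat}. As $\chi>0$, we get
$$\frac78r-\frac72\le2g-2+\frac34r .$$
This means $r\le16g+12$, a contradiction. \qed

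\subsection{Proof of Corollary \ref{cor}}

The irreducible components of the Zariski closure of a set of CM points of $\cA$ are Shimura subvarieties, by the Andr\'e--Oort theorem of Tsimerman \cite{Ts}. Those of the closure of a subset of a Hecke orbit are weakly special, hence totally geodesic, by the theorem of Richard and Yafaev \cite{RY}.

Suppose that an infinite set of either kind lies in $\cP_{g,r}$. Its closure has a totally geodesic component $Z$ of positive dimension. The constructible set $Z\cap\cP_{g,r}$ is dense in $Z$, so it contains a dense open subset. This contradicts Theorem \ref{main}. The corollary follows because the Prym map is injective. \qed

\section{An example}\label{secex}

The bound $g+1$ in Theorem \ref{flat} is attained for every $g\ge1$ and every even $r$ with $6\le r\le4g+8$.

\begin{example}
Put $m=r/2$. Choose pairwise coprime square-free polynomials $f_0,f_1,f_2$ of degrees $m$, $2g+4-m$ and $m-2$. For small $t$, consider the smooth projective curves
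$$Y_1:\ y^2=f_0(x)f_1(x),\qquad Y_{2,t}:\ z^2=f_0(x)f_2(x-t),\qquad X_t:\ v^2=f_1(x)f_2(x-t),$$
of genera $g+1$, $m-2$ and $g$. The normalization $C_t$ of $Y_1\times_{\PP^1}Y_{2,t}$ is a double cover of $X_t$, branched at the $r$ points above the roots of $f_0$. We have
$$H^1(C_t,\CC)^-=H^1(Y_1,\CC)\oplus H^1(Y_{2,t},\CC).$$
The first summand is constant. On the second, the Higgs field is the quadratic form
$$Q(x)\,\frac{dx}{z}\ \longmapsto\ \sum_{j=1}^{m-2}c_j\,Q(e_j+t)^2,\qquad\deg Q\le m-3,$$
where the $e_j$ are the roots of $f_2$ and the $c_j$ are non-zero. This form is non-degenerate. So the kernel of the Higgs field is the constant space $H^0(Y_1,K_{Y_1})$, of dimension $g+1$.
\end{example}

\end{document}
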